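\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conv}{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\n}{\nabla}
\newcommand{\lz}{(\!(z)\!)}
\newcommand{\pz}{[\![z]\!]}
\newcommand{\lt}{(\!(t)\!)}
\newcommand{\pt}{[\![t]\!]}
\newcommand{\zz}{[z^{\pm1}]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
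\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\LS}{LocSys}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\QCoh}{QCoh}

\title[Stokes data and formal flat $G$-bundles]{Stokes data and the
  moduli stack of formal flat $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A flat $G$-bundle on the formal punctured disk carries no Stokes
  data.  We show that a family of them does.  If a family over a
  complete local ring has a regular singular special fiber, then it
  extends uniquely to an algebraic family on $\Gm$ that is regular at
  infinity.  It therefore determines all of the Stokes data of its
  generic fiber.  For an arbitrary special fiber, the number of Stokes
  parameters left free is the adjoint irregularity of that fiber.  The
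  analytic counterpart extends Fuchs's theorem: a formal solution
  depending holomorphically on parameters converges for all of their
  values if the singularity is regular for one value.

  We also show that the theorem of Frenkel and Zhu on the existence of
  oper structures fails in families for every nonabelian reductive
  group.  Opers do not cover the stack of formal flat $G$-bundles, and
  sheaves of categories on this stack cannot be recovered by descent
  from opers.
\end{abstract}
\maketitle

\section{Introduction}

Singular points of linear differential equations are classified in two
steps.  The first is formal: one allows arbitrary Laurent series as
gauge transformations and arrives at the Levelt--Turrittin normal
form, which Babbitt and Varadarajan extended to a reductive structure
group $G$~\cite{BV83}.  At a regular singular point, formal solutions
converge and nothing remains to be done.  At an irregular point they
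usually diverge, and the second step records the divergence as Stokes
data.

The local geometric Langlands correspondence uses only the first step.
Its parameters are flat $G$-bundles on the formal punctured disk, and
formal gauge equivalence takes the place of equality of monodromy and
Stokes data~\cite[\S4.1]{FG}.  However, the correspondence is meant to
hold in families, so the relevant object is the moduli stack $\LS_G$
of these bundles.  Bremer and Sage~\cite{BS} showed that the slope of
a point of $\LS_G$ is the depth of any fundamental stratum that it
contains.  Among the further aims of their theory, they listed an
understanding of the moduli stack and of the irregular monodromy map.

Little is known about how the formal types fit together in $\LS_G$.
Raskin showed that the stack is not locally of finite type for
nonabelian $G$, although its category of quasi-coherent sheaves is
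compactly generated~\cite{Ra}.  The normal form extends to families
whose exponential factors do not degenerate~\cite{BV85}.  The
difficulty lies at the \emph{turning points}, where the irregularity
drops.

The following example shows what happens there.  Fix
$\lambda\in\C\setminus\Z$, and consider the families
\begin{equation}\label{euler}
  \n_c=d+\begin{pmatrix}\lambda+t/z&c\\0&0\end{pmatrix}\frac{dz}{z},
  \qquad c=0,1.
\end{equation}
A unipotent gauge transformation from $\n_1$ to $\n_0$ is given by a
solution of $zy'+(\lambda+t/z)y=1$.  Two solutions are
\begin{equation*}
  \sum_{n\ge0}(-1)^n(\lambda+1)\cdots(\lambda+n)\Big(\frac zt\Big)^{n+1}
  \quad\text{and}\quad
  \sum_{n\ge0}\frac{(-1)^n}{\lambda(\lambda-1)\cdots(\lambda-n)}
  \Big(\frac tz\Big)^{n}.
\end{equation*}
The first identifies the families over $\C\lt$, and the second
identifies them over each ring $\C[t]/(t^N)$.  Neither lies in
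$\C\pt\lz$, and the families are in fact not isomorphic over $\C\pt$.
What distinguishes them is the nontrivial Stokes matrix of $\n_1$ for
$t\ne0$, even though no convergence condition has been imposed.

We show here that this is a general phenomenon: \emph{the irregular
  points of $\LS_G$ are attached to the regular singular ones by
  Stokes data.}  By a theorem of Birkhoff~\cite{Bir}, choosing Stokes
data for a formal connection amounts to extending it to an algebraic
connection on $\Gm$ that is regular singular at infinity.  We call
such an extension a \emph{model}.  Over $\C$, the models form a space
whose dimension is the irregularity of the adjoint bundle.
Theorem~\ref{models} states that the models of a family over a
complete local ring form a smooth formal scheme, of relative dimension
equal to the adjoint irregularity of the \emph{special} fiber.  The
remaining Stokes parameters of the generic fiber are fixed by the
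formal family.  If the special fiber is regular singular, all of them
are fixed, and formal families are equivalent to algebraic ones
(Theorem~\ref{tame}).  In particular, the analytic classification of
germs of connections can be read off from $\LS_G$
(Corollary~\ref{rees}).  Theorem~\ref{fuchs} is the corresponding
result for holomorphic families.

We then turn to opers.  Frenkel and Gaitsgory proposed to construct
the category attached to a point of $\LS_G$ from Kac--Moody modules at
the critical level~\cite{FG}.  These modules live over the space
$\Op_G$ of opers, and Frenkel and Zhu proved that $\Op_G\to\LS_G$ is
surjective on points~\cite{FZ}.  It is natural to hope that $\LS_G$ is
the quotient of $\Op_G$ by the groupoid $\Op_G\times_{\LS_G}\Op_G$.
This is false.  For a natural class of degenerations,
Theorem~\ref{opers} shows that an oper structure exists exactly when
the model is a global oper, which is a condition on the Stokes data.
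As a result, sheaves of categories do not satisfy descent along
$\Op_G\to\LS_G$ (Corollary~\ref{descent}).

The closest earlier result is Deligne's equivalence between regular
singular connections on the formal punctured disk and on
$\Gm$~\cite{De89}; see \cite{HHSZ} for $G$-bundles.  Hai, dos Santos
and T\^am extended it to complete local base rings, assuming that the
whole family is regular singular~\cite{HdST}.  In Theorem~\ref{tame},
only the special fiber need be, and this is what lets Stokes data
appear.  The fibers of the restriction map over field-valued points
are studied in \cite{BV89,PT}.  Polynomial normal forms for analytic
unfoldings appear in \cite{Ko,Kl}.  For isomonodromic families, Cotti,
Dubrovin and Guzzetti related the holomorphic continuation of formal
solutions across a coalescence locus to the vanishing of Stokes
multipliers~\cite{CDG}; our families need not be isomonodromic.

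The tools are classical.  We combine the index formulas of Deligne and
Malgrange~\cite{De70,Ma} with a truncation device going back to
Harris, Sibuya and Weinberg~\cite{HSW}, carried out in the Moy--Prasad
gradings used in~\cite{BS}.

\section{Preliminaries and main results}

Let $k$ be an algebraically closed field of characteristic $0$, and
let $G$ be a connected reductive group over $k$ with Lie algebra
$\fg$.  We fix a maximal torus $T$, with Lie algebra $\ft$ and root
system $\Phi$, and a Borel subalgebra $\fb\supset\ft$.  We write
$\tau=z\frac{d}{dz}$.

\subsection{Families of flat $G$-bundles}

Let $R$ be a $k$-algebra.  A \emph{family} over $R$ is a connection
$d+A\frac{dz}{z}$ with $A\in\fg\otimes R\lz$; we refer to it simply as
$A$.  The group $G(R\lz)$ acts by
\begin{equation*}
  g\cdot A=\Ad(g)A-\tau(g)g^{-1}.
\end{equation*}
As in~\cite{Ra}, $\LS_G(R)$ is the quotient groupoid.

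Over a field, the irregularity $\Irr$ of a formal flat vector bundle
is the sum of its slopes, counted with multiplicity.  It vanishes
exactly when the bundle is regular singular.  We set
$\irr(A)=\Irr(\tau+\ad A)$.  A flat $G$-bundle is regular singular if
all of its associated vector bundles are.

\begin{conv}
  A \emph{local ring} is a Noetherian local $k$-algebra with residue
  field $k$.  Its maximal ideal is $\fm$, and a bar denotes reduction
  modulo $\fm$.
\end{conv}

\subsection{Moy--Prasad gradings and models}

Let $x\in\ft_\Q=X_*(T)\otimes\Q$ be a rational point of the standard
apartment.  The Moy--Prasad grading at $x$ is the decomposition
$\fg\zz=\bigoplus_{j\in\Q}\fg_x(j)$ into eigenspaces of $\tau+\ad x$
\cite[\S3.1]{BS}.  Thus $z^n\fg_\alpha$ has degree $n+\alpha(x)$.

\begin{defn}
  An element $C\in\fg\otimes R\zz$ is \emph{$x$-polynomial} if it lies
  in $\bigoplus_{j\le0}R\otimes\fg_x(j)$.  It is a \emph{polynomial
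    connection} if it is $x$-polynomial for some $x$.  When $R=k$, an
  $x$-polynomial connection with degree $0$ component $C_{(0)}$ is
  \emph{nonresonant} if $\tau+\ad C_{(0)}$ is invertible on $\fg_x(j)$
  for all $j>0$.
\end{defn}

For $x=0$, the first condition says that $C\in\fg\otimes R[z^{-1}]$.
In general, it says that $C$ lies in a parahoric subalgebra at
infinity, so that its fibers are regular singular there.  Points other
than the origin are needed to achieve nonresonance for all $G$.

\begin{defn}
  A \emph{model} of a family $A$ over $R$ is a coset in
  $G(R\zz)\backslash G(R\lz)$ containing an element $g$ for which
  $g\cdot A$ is a polynomial connection.
\end{defn}

Suppose that $R=k=\C$.  Algebraic connections on $\Gm$ that are
regular singular at infinity are equivalent to germs of meromorphic
connections at $0$.  In view of Lemma~\ref{normal} below, a model of
$A$ is thus a germ together with a formal isomorphism to $A$.  Such
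pairs are classified by Stokes data, and they form an affine space of
dimension $\irr(A)$; see \cite{BV89,Boa,BY}.  We use this description
only to interpret the results.

\begin{defn}
  The \emph{Rees family} of $C\in\fg[z^{-1}]$ is the family
  $C_t=C(z/t)$ over $k[t]$.
\end{defn}

Its fiber at $t=0$ is the constant $C(\infty)$, which is regular
singular.

\subsection{Opers}\label{s:opers}

In this subsection, $G$ is a nontrivial adjoint semisimple group.  Let
$\{e,2\rho^\vee,f\}$ be a principal $\mathfrak{sl}_2$-triple with
$f=\sum f_i$ a sum of negative simple root vectors.  The centralizer
$\fg^e$ has a basis $p_1,\dots,p_\ell$ with
$[\rho^\vee,p_i]=(d_i-1)p_i$.  We set
\begin{equation*}
  \Op_G(R)=f+\fg^e\otimes R\lz.
\end{equation*}
A family \emph{has an oper structure} if it is gauge equivalent to an
element of $\Op_G(R)$.  We need three standard facts.

First, every element of $f+\fg^e$ is regular, and $f$ is the only
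nilpotent one (Kostant).  Second, if $\Lambda$ is $R\lz$ or
$k[z^{-1}]$, then any element of
$\sum\Lambda^\times f_i+\fb\otimes\Lambda$ is gauge equivalent over
$\Lambda$ to an element of $f+\fg^e\otimes\Lambda$~\cite{BD}.  Third,
over a field, the slope of $f+\sum v_ip_i$ is
\begin{equation}\label{operslope}
  s=\max\{0,\,-\ord(v_1)/d_1,\dots,-\ord(v_\ell)/d_\ell\}
\end{equation}
\cite{CK}.  Indeed, if $s>0$, the leading term at $x=s\rho^\vee$ is
nonnilpotent and gives a fundamental stratum of depth $s$ in the sense
of~\cite{BS}.

\subsection{Main theorems}

The following results are proved in Section~\ref{proofs}.

\begin{thm}\label{models}
  Let $A$ be a family over a complete local ring $R$, and set
  $d=\irr(\bar A)$.  The special fiber $\bar A$ has a model.  For any
  such model $\mu$, the functor on complete local $R$-algebras
  \begin{equation*}
    R'\mapsto\{\text{models of $A_{R'}$ that reduce to $\mu$}\}
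  \end{equation*}
  is represented by $R[\![y_1,\dots,y_d]\!]$.
\end{thm}

If $R$ is a domain with fraction field $K$, then $R\lz\cap K\zz=R\zz$,
so the models of $A$ inject into those of $A_K$.  Thus, of the
$\irr(A_K)$ Stokes parameters of the generic fiber, the family leaves
only $\irr(\bar A)$ free.

\begin{thm}\label{tame}
  Let $R$ be a complete local ring.  Restriction to the formal
  punctured disk is an equivalence between
  \begin{enumerate}
  \item the groupoid of polynomial connections over $R$ whose special
    fiber is regular singular at $0$, with morphisms in $G(R\zz)$; and
  \item the full subgroupoid of $\LS_G(R)$ consisting of the families
    with regular singular special fiber.
  \end{enumerate}
\end{thm}

No condition is imposed on the other fibers, which may have any slope.

\begin{cor}\label{rees}
  Let $k=\C$ and $C,C'\in\fg[z^{-1}]$.  The germs of $C$ and $C'$ at
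  $0$ are related by a convergent meromorphic gauge transformation if
  and only if the Rees families $C_t$ and $C'_t$ are gauge equivalent
  over the ring $\C\pt\lz[t^{-1}]$.

  Suppose that, in some faithful representation, no eigenvalue of
  $C(\infty)$ differs from one of $C'(\infty)$ by a nonzero integer.
  Then the same statement holds without inverting $t$.
\end{cor}

Every germ is equivalent to an element of $\fg[z^{-1}]$, so all Stokes
data occur in this way.  For $\GL_n$, the condition on eigenvalues can
always be met by using Deligne's lattice at infinity.  By contrast,
equivalence over the larger ring $\C\lt\lz$ only detects the formal
types of $C$ and $C'$.

Next, let $S$ be a connected complex manifold.  We call an element of
$\cO(S)\lz$ \emph{convergent} if every point of $S$ has a neighborhood
$U$ such that the series converges to a holomorphic function on
$U\times\{0<|z|<\epsilon\}$ for some $\epsilon>0$.  We write
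$\C(\{z\})$ for the field of convergent Laurent series.

\begin{thm}\label{fuchs}
  Let $M$ be a convergent $n\times n$ matrix over $\cO(S)\lz$, and set
  \begin{equation*}
    d=\min_{s\in S}\Irr(\tau+M(s)),\qquad
    \mathcal H=\{y\in\cO(S)\lz^n\mid(\tau+M)y\text{ is convergent}\}.
  \end{equation*}
  For every $s\in S$, the image of $\mathcal H$ in
  $(\C\lz/\C(\{z\}))^n$ under evaluation at $s$ has dimension at most
  $d$.  If $\tau+M(s)$ is regular singular for one value of $s$, then
  every element of $\mathcal H$ is convergent.
\end{thm}

When $S$ is a point, the dimension is exactly $d$ by Malgrange's
theorem~\cite{Ma}.  Applied to a bundle of homomorphisms, the last
statement shows that a formal gauge equivalence between two convergent
families is convergent as soon as one fiber is regular singular.

\begin{thm}\label{opers}
  Let $G$ be nontrivial, adjoint and semisimple.  Suppose that
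  $C\in\fg[z^{-1}]$ has degree $r\ge1$ and regular semisimple leading
  coefficient.  The following are equivalent.
  \begin{enumerate}
  \item\label{op1} The family $C_t$ has an oper structure over $k[t]$.
  \item\label{op2} It has an oper structure over some $k[t]$-algebra
    $R$ which is a domain, and in which $t$ is neither zero nor a
    unit.
  \item\label{op3} The connection $C$ is equivalent under
    $G(k[z^{-1}])$ to an element of $f+\fg^e[z^{-1}]$.
  \end{enumerate}
\end{thm}

\begin{cor}\label{descent}
  Let $G$ be nontrivial, adjoint and semisimple.
  \begin{enumerate}
  \item\label{de1} Let $h\in\ft$ be regular.  The family $th/z$ has no
    oper structure over any valuation ring dominating $k[t]_{(t)}$,
    nor over any faithfully flat $k[t]_{(t)}$-algebra.  Hence
    $\Op_G\to\LS_G$ is not a cover in the fpqc topology or in the
    $v$-topology.
  \item\label{de2} There is a morphism of sheaves of categories on
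    $\LS_G$ which is not an equivalence but becomes one on $\Op_G$.
    Hence sheaves of categories do not satisfy descent along
    $\Op_G\to\LS_G$.
  \end{enumerate}
\end{cor}

\begin{rmk}
  An oper structure for a reductive group induces one for its adjoint
  quotient, so part~\eqref{de1} holds for every nonabelian $G$.  For
  $\GL_n$ with $n\ge2$, it says that the cyclic vector lemma fails
  over $k\pt\lz$, even after finite extensions of $k\pt$.
\end{rmk}

\begin{rmk}
  Corollary~\ref{descent} does not contradict the conjectures
  of~\cite{FG} about the particular categories considered there.  We
  do not know whether quasi-coherent sheaves descend along
  $\Op_G\to\LS_G$.  When $\bar A$ is irregular, we also have no
  description of the models in Theorem~\ref{models} in terms of Stokes
  matrices.
\end{rmk}

\section{Polynomial connections}

\subsection{The truncated operator}\label{trunc}

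Let $E$ be a finite-dimensional $k$-vector space, and let
$\xi\in\End(E)$ be semisimple with rational eigenvalues.  Let
$E(j)\subset E\zz$ be the $j$-eigenspace of $\tau+\xi$.  These spaces
are finite-dimensional and stable under $\tau$, they are nonzero for a
discrete set of $j$, and $zE(j)=E(j+1)$.  Each $y\in E\otimes R\lz$ is
a series of homogeneous terms whose degrees are bounded below.  We
write $y_{>c}$ for the sum of the terms of degree greater than $c$.

Let $R$ be a local ring.  Consider an operator $\n=\tau+M$, where
$M\in\End(E)\otimes R\zz$ does not raise degrees.  Let $\n_j$ be the
degree-preserving part of $\n$ on $R\otimes E(j)$.  Since
$\n_{j+1}z=z(\n_j+1)$, the reduction of $\n_j$ is invertible for all
large $j$, and hence so is $\n_j$.  We call $c$ \emph{admissible} if
$\n_j$ is invertible for all $j>c$.  This condition depends only on
$\bar\n$.

Fix an admissible $c$.  For an ideal $I\subset R$, put
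$P(I)=\prod_{j>c}I\otimes E(j)$.  The \emph{truncated operator} is
\begin{equation*}
  D:P(R)\to P(R),\qquad Dy=(\n y)_{>c}.
\end{equation*}
Because $\n$ does not raise degrees, we have
\begin{equation}\label{tail}
  (\n y)_{>c}=D(y_{>c})\qquad\text{for all }y\in E\otimes R\lz.
\end{equation}
Let $\bar D$ be the corresponding operator on $P(k)$, and set
$\cK=\ker\bar D$.

\begin{lem}\label{linear}\mbox{}
  \begin{enumerate}
  \item\label{lin1} The operator $D$ is bijective on the submodule of
    finite sums in $P(R)$.
  \item\label{lin2} The operator $\bar D$ is surjective,
    $\dim\cK=\Irr(\bar\n)$, and
    \begin{equation*}
      \{y\in E\lz\mid\bar\n y\in E\zz\}=E\zz\oplus\cK.
    \end{equation*}
  \item\label{lin3} The kernel of $D$ embeds $R$-linearly in
    $R\otimes\cK$.
  \end{enumerate}
\end{lem}

\begin{proof}
  On finite sums, $D$ is triangular with invertible diagonal blocks
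  $\n_j$.  This proves~\eqref{lin1}.

  The quotient of $P(k)$ by the finite sums is $E\lz/E\zz$.
  By~\eqref{lin1}, $\bar D$ has the same kernel and cokernel as
  $\bar\n$ acting on this quotient.  On $E\lz$, the kernel and
  cokernel of $\bar\n$ have the same finite dimension, by the
  Levelt--Turrittin theorem.  At infinity, $\bar\n$ preserves the
  lattice $\prod_{j\le0}E(j)$, so it is regular singular there.
  Deligne's formula \cite[II.6.21]{De70} therefore gives
  $\dim\ker-\dim\operatorname{coker}=-\Irr(\bar\n)$ on $E\zz$.  It
  follows that $\bar D$ has index $\Irr(\bar\n)$.

  The image of $\bar D$ is dense by~\eqref{lin1}.  It is also closed,
  since $\bar D$ is continuous and $P(k)$ is linearly compact.  Thus
  $\bar D$ is surjective and $\dim\cK=\Irr(\bar\n)$.  If $\bar\n y$ is
  a Laurent polynomial, choose a finite sum $y'$ with
  $\bar Dy'=(\bar\n y)_{>c}$.  Then $y_{>c}-y'\in\cK$ by~\eqref{tail}.
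  As $\cK$ contains no nonzero finite sum, \eqref{lin2} follows.

  Since $\cK$ is finite-dimensional, there is a projection
  $\pi:P(k)\to\cK$ that depends on only finitely many homogeneous
  components.  It extends to $\pi:P(R)\to R\otimes\cK$, and
  \begin{equation}\label{iso}
    (\bar D,\pi):P(k)\to P(k)\oplus\cK\quad\text{is bijective.}
  \end{equation}
  We have $P(\fm^n)/P(\fm^{n+1})=(\fm^n/\fm^{n+1})\otimes P(k)$.  If
  $Dy=0$ and $\pi y=0$, then \eqref{iso} shows inductively that
  $y\in P(\fm^n)$ for all $n$.  Krull's intersection theorem gives
  $y=0$, which proves~\eqref{lin3}.
\end{proof}

Let $V$ be a representation of $G$.  If $g\cdot C=C'$, then the image
$y$ of $g$ in $\End(V)\otimes R\lz$ satisfies
\begin{equation}\label{hom}
  \tau y+C'y-yC=0.
\end{equation}

\begin{lem}\label{intertwine}
  Let $C$ and $C'$ be polynomial connections over a local ring $R$,
  and let $y\in\End(V)\otimes R\lz$ satisfy~\eqref{hom}.  Then $y$ is
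  a Laurent polynomial in each of the following cases:
  \begin{enumerate}
  \item\label{int1} $\bar C$ and $\bar C'$ are regular singular at
    $0$;
  \item\label{int2} $y$ is a Laurent polynomial modulo $\fm^n$ for
    every $n$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Say that $C$ is $x$-polynomial and $C'$ is $x'$-polynomial.  Take
  $E=\End(V)$, $\xi(y)=x'y-yx$ and $M(y)=C'y-yC$.  Then $M$ does not
  raise degrees, and $D(y_{>c})=0$ for admissible $c$.  In the first
  case $\cK=0$, so $y_{>c}=0$ by Lemma~\ref{linear}\eqref{lin3}.  In
  the second, Lemma~\ref{linear}\eqref{lin1} for the ring $R/\fm^n$
  shows that $y_{>c}\equiv0$ modulo $\fm^n$.  Since $c$ does not
  depend on $n$, we again get $y_{>c}=0$.
\end{proof}

We will apply this to both $g$ and $g^{-1}$, with $V$ faithful, to
conclude that $g\in G(R\zz)$.

\subsection{Nonresonant forms}

\begin{lem}\label{normal}
  Let $C\in\fg\zz$ be regular singular at infinity.  Under $G(k\zz)$,
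  it is equivalent to an element of $\fg[z^{-1}]$, and also to a
  nonresonant $x$-polynomial connection for some $x$.  Moreover, every
  $A\in\fg\lz$ has a model.
\end{lem}

\begin{proof}
  Put $F_\infty=k(\!(z^{-1})\!)$.  By the reduction theory of regular
  singular connections~\cite{BV83,FH}, there is $h\in G(F_\infty)$
  with $h\cdot C=H+N$, where $H\in\ft$ and $N\in\fg[z^{-1}]$ is a
  nilpotent element satisfying $\tau N+[H,N]=0$.

  For $x\in\ft_\Q$, the group $U_x=\exp\prod_{j<0}\fg_x(j)$ is the
  pro-unipotent radical of a parahoric subgroup of $G(F_\infty)$.
  This parahoric subgroup has a Levi factor in $G(k\zz)$, and by the
  affine Bruhat decomposition each of its cosets meets $G(k\zz)$.  We
  may therefore write $h=u\gamma$ with $u\in U_x$ and
  $\gamma\in G(k\zz)$.  If $H+N$ is $x$-polynomial, then the Laurent
  polynomial $\gamma\cdot C=u^{-1}\cdot(H+N)$ differs from $H+N$ only
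  in negative degrees.  It is thus $x$-polynomial, with the same
  degree $0$ component.  Taking $x=0$ gives the first form.

  For the second, choose a $\Q$-linear projection $k\to\Q$.  Let
  $x\in\ft_\Q$ be the image of $H\in X_*(T)\otimes k$, and set
  $H'=H-x$.  For each root $\alpha$, the number $\alpha(H')$ is either
  zero or not rational.  A component of $N$ in $z^n\fg_\alpha$ can be
  nonzero only if $n+\alpha(H)=0$, and then $n+\alpha(x)=0$ and
  $\alpha(H')=0$.  Hence $H+N\in\fg_x(0)$ and $[H',N]=0$.  On
  $\fg_x(j)$, the operator $\tau+\ad(H+N)$ equals $j+\ad H'+\ad N$.
  Its eigenvalues have the form $j$ or $j+\alpha(H')$, and these are
  nonzero for rational $j>0$.

  Finally, Katz's canonical extension \cite[\S2.4]{Ka} is an exact
  tensor functor that extends each formal flat vector bundle to one on
  $\Gm$, regular singular at infinity.  It therefore extends $A$ to a
  flat $G$-bundle on $\Gm$ with the same property.  As $G$ is
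  connected, the underlying bundle is trivial, and the first part
  provides a model.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Models}

\begin{proof}[Proof of Theorem~\ref{models}]
  By Lemma~\ref{normal}, $\bar A$ has a model.  By the same lemma,
  after applying an element of $G(k\lz)$, we may assume that $\bar A$
  is $x$-polynomial and nonresonant and that $\mu$ is the coset of
  $1$.  We use the notation of Section~\ref{trunc} with $E=\fg$,
  $\xi=\ad x$, $\bar\n=\tau+\ad\bar A$ and $c=0$.  Thus $\dim\cK=d$.
  We will construct a bijection, compatible with base change, from
  $\fm\otimes\cK$ to the set of models of $A$ that reduce to $\mu$.

  For $Y\in P(\fm)$, the series $\exp(Y)$ converges $z$-adically to an
  element of $G(R\lz)$, since $Y$ raises degrees in every
  representation.  Define $F:P(\fm)\to P(\fm)$ by
  \begin{equation*}
    F(Y)=(\exp(Y)\cdot A)_{>0}
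    =\Big(A-\sum_{i\ge0}\frac{(\ad Y)^i}{(i+1)!}(\tau Y+[A,Y])\Big)_{>0}.
  \end{equation*}
  Each homogeneous component of this expression is a finite sum.  If
  $Y-Y'\in P(\fm^n)$, then
  \begin{equation*}
    F(Y)-F(Y')\equiv-\bar D(Y-Y')\pmod{\fm^{n+1}}.
  \end{equation*}
  The module $P(\fm)$ is complete and separated for the filtration by
  the $P(\fm^n)$.  By \eqref{iso} and successive approximation, for
  each $\kappa\in\fm\otimes\cK$ there is a unique $Y_\kappa\in P(\fm)$
  with $F(Y_\kappa)=0$ and $\pi(Y_\kappa)=\kappa$.  Uniqueness shows
  that $Y_\kappa$ is compatible with base change.  Put
  $g_\kappa=\exp(Y_\kappa)$.  Then $C_\kappa=g_\kappa\cdot A$ is
  $x$-polynomial, so $g_\kappa$ defines a model that reduces to $\mu$.

  Let $\delta\in\fm^n\otimes\cK$ with $n\ge1$.  Using \eqref{iso}
  again, we find that $Y_{\kappa+\delta}\equiv Y_\kappa+\delta$ modulo
  $\fm^{n+1}$, and so
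  \begin{equation}\label{shift}
    g_{\kappa+\delta}\equiv\exp(\delta)g_\kappa\pmod{\fm^{n+1}}.
  \end{equation}
  If $\delta$ is nonzero modulo $\fm^{n+1}$, then $\exp(\delta)$ is
  not a Laurent polynomial modulo $\fm^{n+1}$, because
  $\cK\cap\fg\zz=0$.  Distinct values of $\kappa$ therefore give
  distinct models.

  It remains to show that every model reducing to $\mu$ is obtained.
  Represent such a model by $g$, with $C'=g\cdot A$ polynomial.  We
  construct $\kappa_n\in\fm\otimes\cK$, with
  $\kappa_{n+1}\equiv\kappa_n$ modulo $\fm^n$, such that the reduction
  of $h_n=gg_{\kappa_n}^{-1}$ modulo $\fm^n$ lies in
  $G((R/\fm^n)\zz)$.  Take $\kappa_1=0$.

  Suppose that $\kappa_n$ is given, and work modulo $\fm^{n+1}$.  Put
  $I=\fm^n/\fm^{n+1}$.  Since $G$ is smooth, we can write
  $h_n=\gamma\exp(X)$ with $\gamma\in G((R/\fm^{n+1})\zz)$ and
  $X\in I\otimes\fg\lz$.  Then
  \begin{equation*}
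    \gamma^{-1}\cdot C'=\exp(X)\cdot C_{\kappa_n}=C_{\kappa_n}-\bar\n X,
  \end{equation*}
  so $\bar\n X$ is a Laurent polynomial.  By
  Lemma~\ref{linear}\eqref{lin2}, $X=X'+\delta$ with
  $X'\in I\otimes\fg\zz$ and $\delta\in I\otimes\cK$.  Lift $\delta$
  to $\fm^n\otimes\cK$ and set $\kappa_{n+1}=\kappa_n+\delta$.  By
  \eqref{shift}, $h_{n+1}=\gamma\exp(X')$, as required.

  Let $\kappa=\lim\kappa_n$ and $h=gg_\kappa^{-1}$.  Then
  $h\cdot C_\kappa=C'$, and $h$ and $h^{-1}$ are Laurent polynomials
  modulo every power of $\fm$.  By Lemma~\ref{intertwine}\eqref{int2},
  $h\in G(R\zz)$.  Hence $g$ and $g_\kappa$ define the same model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
  The functor is clearly faithful.  It is full by
  Lemma~\ref{intertwine}\eqref{int1} and essentially surjective by
  Theorem~\ref{models}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rees}]
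  A convergent solution of \eqref{hom} continues holomorphically to
  $\C^\times$ and has moderate growth at infinity, so it is a Laurent
  polynomial.  Hence the germs are equivalent if and only if
  $\gamma\cdot C=C'$ for some $\gamma\in G(\C\zz)$.  In that case,
  $\gamma(z/t)$ carries $C_t$ to $C'_t$.  Under the hypothesis on
  eigenvalues, $c=0$ is admissible for the equations satisfied by
  $\gamma$ and $\gamma^{-1}$.  Then $\gamma\in G(\C[z^{-1}])$ by
  Lemma~\ref{linear}\eqref{lin1}, so $\gamma(z/t)$ is defined over
  $\C[t]$.

  Conversely, suppose that $g\cdot C_t=C'_t$ with
  $g\in G(\C\pt\lz[t^{-1}])$.  In a faithful representation, $t^Ng$
  and $t^Ng^{-1}$ have entries in $\C\pt\lz$ for large $N$.  By
  Lemma~\ref{intertwine}\eqref{int1}, $g\in G(K\zz)$, where $K=\C\lt$.
  Then $g(tz)$ carries $C$ to $C'$.  This element is defined over a
  finitely generated $\C$-subalgebra of $K$, and specializing at a
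  maximal ideal gives the required $\gamma$.
\end{proof}

\subsection{Holomorphic families}

We first recall Birkhoff's theorem, with parameters.

\begin{lem}\label{birkhoff}
  Let $M$ be as in Theorem~\ref{fuchs}.  Every $s_1\in S$ has a
  neighborhood $U$ over which a convergent gauge transformation, with
  convergent inverse, carries $M$ to a matrix over $\cO(U)[z^{-1}]$.
\end{lem}

\begin{proof}
  For $s$ near $s_1$, the monodromy has a holomorphic logarithm.  So
  there is a fundamental solution $H(s,z)z^{L(s)}$, with $H$
  holomorphic and invertible on $U\times\{0<|z|<\epsilon\}$.  By
  Birkhoff factorization, $H(s_1,z)=Q(z)H_-(z)$, where $Q^{\pm1}$ are
  holomorphic on the punctured disk and meromorphic at $0$, and
  $H_-^{\pm1}$ are holomorphic on $\mathbb P^1\setminus\{0\}$.  The
  big cell of the loop group is open.  After shrinking $U$, we
  therefore have a holomorphic factorization
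  $Q^{-1}H=H_+(s,z)H_-(s,z)$, with $H_+$ invertible on the disk and
  $H_-$ invertible on $\mathbb P^1\setminus\{0\}$.  The system
  obtained by applying $(QH_+)^{-1}$ has fundamental solution
  $H_-z^L$.  Its matrix is holomorphic on $\mathbb P^1\setminus\{0\}$
  and meromorphic at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fuchs}]
  Let $y_0,\dots,y_d\in\mathcal H$ and $b_i=(\tau+M)y_i$.  Let
  $Z\subset S$ be the set of $s$ for which $y_0(s),\dots,y_d(s)$ are
  linearly dependent modulo $\C(\{z\})^n$.  We must show that $Z=S$.

  We first describe $Z$ on a small connected neighborhood $U$ of a
  given point.  By Lemma~\ref{birkhoff}, we may assume that
  $M=\sum_{i=0}^rM_iz^{-i}$.  Shrink $U$ and choose $\epsilon>0$ so
  that $M$ and the $b_i$ have finite norm, where
  $\|\sum a_jz^j\|=\sum\epsilon^j\sup_U|a_j|$ and $|\cdot|$ is the
  operator norm in the case of matrices.  Fix an integer $c>\|M\|$.
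  With $\xi=0$, it is admissible at every point of $U$.

  On the Banach space of series $\sum_{j>c}a_jz^j$ of finite norm, the
  operator $a\mapsto(M\tau^{-1}a)_{>c}$ has norm less than $1$.  Hence
  $D\tau^{-1}$ is invertible there, and we can find convergent $y_i'$
  with $Dy'_i=(b_i)_{>c}$.  By \eqref{tail}, the series
  \begin{equation*}
    \eta_i=(y_i)_{>c}-y_i'
  \end{equation*}
  lie in the kernel of $D$.  They differ from the $y_i$ by convergent
  series.

  Fix $s\in U$, and let $\eta$ be a convergent element of the kernel
  of the truncated operator at $s$.  Then $(\tau+M(s))\eta$ is a
  Laurent polynomial.  So $\eta$ continues holomorphically to
  $\C^\times$ with moderate growth at infinity, and it is itself a
  Laurent polynomial.  By Lemma~\ref{linear}\eqref{lin1}, $\eta=0$.
  It follows that $s\in Z$ if and only if $\eta_0(s),\dots,\eta_d(s)$
  are linearly dependent.  Thus $Z\cap U$ is the common zero set of
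  the minors of size $d+1$ in the coefficients of the $\eta_i$.  By
  the identity theorem, the interior of $Z$ is closed in $S$.

  Now let $U$ be a neighborhood of a point $s_0$ where the
  irregularity is $d$.  Lemma~\ref{linear}\eqref{lin3} for the local
  domain $R=\cO_{S,s_0}$ embeds the kernel of $D$ in $R^d$.  The
  $d+1$ elements $\eta_i$ are therefore dependent over $R$, and all
  the minors vanish on $U$.  So $Z$ has nonempty interior, and $Z=S$.

  If $d=0$, we have shown that $\eta_0=0$ on each $U$, so $y_0$ is
  convergent.
\end{proof}

\subsection{Oper structures}

We need the standard description of the lattices in which a connection
with regular semisimple leading term has minimal pole order.

\begin{lem}\label{lattice}
  Let $K\supset k$ be a field and $r\ge1$.  Suppose that
  $A\in z^{-r}\ft\otimes K\pz$ has regular coefficient of $z^{-r}$.
  If $g\in G(K\lz)$ and $g\cdot A\in z^{-r}\fg\otimes K\pz$, then
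  $g\in G(K\pz)z^\lambda$ for some $\lambda\in X_*(T)$.
\end{lem}

\begin{proof}
  Let $U_n$ be the group generated by the root subgroups of height at
  least $n$.  The hypothesis on $g$ is unchanged by left
  multiplication by $G(K\pz)$, and $z^\lambda\cdot A=A-\lambda$ has
  the same form as $A$.  By the Iwasawa decomposition, we may assume
  that $g\in U_1(K\lz)$.

  Suppose that $g\in U_n(K\lz)$, and let $u_\alpha$ be its coordinate
  at a root $\alpha$ of height $n$.  The $\alpha$-component of
  $g\cdot A$ is $-(\tau+\alpha(A))u_\alpha$.  Since $\alpha(A)$ has a
  pole of order exactly $r\ge1$, we get $u_\alpha\in K\pz$.  Left
  multiplication by an element of $U_n(K\pz)$ now moves $g$ into
  $U_{n+1}(K\lz)$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opers}]
  If $\gamma\in G(k[z^{-1}])$, then $\gamma(z/t)$ is defined over
  $k[t]$.  Hence \eqref{op3} implies \eqref{op1}, which in turn
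  implies \eqref{op2}.

  Assume \eqref{op2}, and let $K$ be the fraction field of $R$.  The
  family $C_t$ is equivalent over $R\lz$ to some $f+\sum v_ip_i$.  It
  has slope $r$ over $K$, so $\ord(v_i)\ge-rd_i$ by
  \eqref{operslope}.  Applying $z^{r\rho^\vee}$, we obtain
  $g\in G(R\lz)$ such that
  \begin{equation}\label{reglead}
    g\cdot C_t\in z^{-r}\big(f+\fg^e\otimes R+z\fg\otimes R\pz\big).
  \end{equation}
  The coefficient of $z^{-r}$ is regular modulo every maximal ideal of
  $R$.

  Since $C$ has regular semisimple leading coefficient, there is
  $h\in G(k\pz)$ with $h\cdot C\in z^{-r}\ft\pz$.  Then
  $h(z/t)\in G(K\pz)$ diagonalizes $C_t$, and Lemma~\ref{lattice}
  gives $g\in G(K\pz)z^\lambda h(z/t)$ for some $\lambda$.  By the
  Birkhoff decomposition over $k$, we have
  $z^\lambda h\in G(k\pz)z^\nu\gamma$ with $\nu$ dominant and
  $\gamma\in G(k[z^{-1}])$.  Replace $z$ by $z/t$ and absorb the
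  constants $t^\lambda$ and $t^{-\nu}$ into $G(K)$.  We find that
  \begin{equation*}
    g=g'z^\nu\gamma(z/t)\qquad\text{with }g'\in G(K\pz).
  \end{equation*}
  The other three elements in this equation lie in $G(R\lz)$.  As
  $R\lz\cap K\pz=R\pz$, it follows that $g'\in G(R\pz)$.

  Set $C'=\gamma\cdot C\in\fg[z^{-1}]$.  By \eqref{reglead},
  $z^\nu\cdot C'_t$ has a pole of order at most $r$, and its
  coefficient $L$ of $z^{-r}$ is regular modulo every maximal ideal.
  Write
  \begin{equation*}
    C'=\sum_{\alpha\in\Phi\cup\{0\}}\ \sum_{n\ge0}c_{\alpha,n}z^{-n},
    \qquad\text{so that}\qquad
    z^\nu\cdot C'_t=-\nu+\sum_{\alpha,n}c_{\alpha,n}t^nz^{\alpha(\nu)-n},
  \end{equation*}
  where $c_{\alpha,n}\in\fg_\alpha$ and $\fg_0=\ft$.  Since $t\ne0$,
  we have $c_{\alpha,n}=0$ for $n>r+\alpha(\nu)$.

  Since $t$ is not a unit, some maximal ideal contains it.  Modulo
  this ideal, $L$ is the sum of the $c_{\alpha,0}$ with
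  $\alpha(\nu)=-r$.  All of these roots are negative.  A sum of
  negative root vectors is regular only if every negative simple root
  occurs in it.  Hence $\nu=r\rho^\vee$, and the component of $C'$ at
  each negative simple root is a nonzero constant.  For the other
  negative roots $r+\alpha(\nu)<0$, so those components vanish.  Thus
  $C'\in\sum k^\times f_i+\fb[z^{-1}]$, and \eqref{op3} follows from
  the second fact in Section~\ref{s:opers}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{descent}]
  The group $G(k[z^{-1}])$ preserves the conjugacy class of
  $C(\infty)$.  Condition~\eqref{op3} of Theorem~\ref{opers} thus
  forces $C(\infty)$ to be regular, so it fails for $C=h/z$.

  Let $R$ be any $k[t]$-algebra over which $th/z$ has an oper
  structure.  By Theorem~\ref{opers}, $t$ is a unit in
  $R/\mathfrak p$ for every prime $\mathfrak p$ not containing $t$.
  The quasi-compact open subset $\{t\ne0\}$ of
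  $\operatorname{Spec}R$ is therefore stable under specialization, and
  hence closed.  In other words, $R$ is the product of a ring in which
  $t$ is a unit and a ring in which $t$ is nilpotent.  None of the
  rings in part~\eqref{de1} has this form.

  Let $\sigma:\A^1\to\LS_G$ be the map given by $th/z$.  Let
  $Y=\Gm\sqcup\widehat{\A}^1$, where $\widehat{\A}^1$ is the formal
  neighborhood of $0$, and let $\sigma'$ be the restriction of
  $\sigma$ to the subfunctor $Y\subset\A^1$.  We have just shown that
  \begin{equation}\label{fiber}
    W\times_{\LS_G}Y=W\times_{\LS_G}\A^1
  \end{equation}
  for every affine scheme $W$ mapping to $\Op_G$.  This also holds for
  derived fiber products, since factoring through $Y$ is a topological
  condition.

  For a map $\phi:X\to X'$ of prestacks, the direct image
  $\phi_*\QCoh$ is a sheaf of categories on $X'$.  Its sections over
  an affine $W\to X'$ are $\QCoh(W\times_{X'}X)$, and its global
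  sections are $\QCoh(X)$ \cite[\S3.1]{Ga}.  By \eqref{fiber}, the
  restriction morphism $\sigma_*\QCoh\to\sigma'_*\QCoh$ becomes an
  equivalence on $\Op_G$.  On global sections, it is the restriction
  functor $\QCoh(\A^1)\to\QCoh(Y)$.  This is not an equivalence: on
  endomorphisms of the structure sheaf, it induces the map
  $k[t]\to k[t^{\pm1}]\times k\pt$.
\end{proof}

\section{Examples}

Throughout this section, $k=\C$.

\begin{exam}
  Fix a formal flat $G$-bundle $A$ and an element $C_\infty\in\fg$ for
  which $\ad C_\infty$ has no nonzero integer eigenvalue.  Consider
  all $C\in\fg[z^{-1}]$ that are formally equivalent to $A$ and
  satisfy $C(\infty)=C_\infty$.  Their Rees families are all
  isomorphic over $\C\lt$.  They are also isomorphic over each
  $\C[t]/(t^N)$.  Indeed, $h\cdot C=C_\infty$ for some
  $h\in G(\C[\![z^{-1}]\!])$, and $h(z/t)$ is a polynomial in $z^{-1}$
  modulo $t^N$.  Nevertheless, by Corollary~\ref{rees}, two of them
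  can be isomorphic over $\C\pt$ only if their Stokes data are
  equivalent.

  This applies to \eqref{euler}.  At $t=1$, every formal isomorphism
  from $\n_1$ to $\n_0$ is a constant diagonal matrix times the
  divergent one given in the introduction.  For $G=\SL_2$ and generic
  $C$ of degree $2$, fixing $A$ and the conjugacy class of $C_\infty$
  leaves two parameters, which are those of the phase space of the
  fourth Painlev\'e equation.
\end{exam}

\begin{exam}
  Here is a Stokes parameter computed from formal data.  Let
  $\lambda\notin\Z$, let $b_0,b_1,\dots$ be arbitrary complex numbers,
  and set
  \begin{equation*}
    A=\begin{pmatrix}\lambda+tz^{-2}&z^{-1}+\sum_{m\ge0}b_mz^{2m}\\0&0\end{pmatrix}.
  \end{equation*}
  The equations $(\lambda+2m)y_m+ty_{m+1}=b_m$ for $m\ge1$ have a
  unique solution with $y_m\in\C\pt$.  The unipotent matrix with upper
  right entry $\sum_{m\ge1} y_mz^{2m}$ carries $A$ to the polynomial
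  connection
  \begin{equation*}
    \begin{pmatrix}\lambda+tz^{-2}&z^{-1}+\varphi\\0&0\end{pmatrix},
    \qquad
    \varphi=\sum_{m\ge0}\frac{(-t)^mb_m}{(\lambda+2)(\lambda+4)\cdots(\lambda+2m)}.
  \end{equation*}
  By Theorem~\ref{tame}, an isomorphism between two such families is a
  Laurent polynomial.  By \eqref{hom}, it is upper triangular with
  diagonal entries independent of $z$.  It thus yields a unit
  $a\in\C\pt$ and a Laurent polynomial $y$ with
  \begin{equation*}
    (\tau+\lambda+tz^{-2})y=a(z^{-1}+\varphi)-(z^{-1}+\varphi').
  \end{equation*}
  If $y\ne0$, the highest and lowest powers of $z$ on the left differ
  by at least $2$.  Hence $y=0$, $a=1$ and $\varphi=\varphi'$.  So
  every $b_m$ is an invariant of the family, although neither the
  special fiber nor the generic fiber depends on the $b_m$ up to
  isomorphism.
\end{exam}

\begin{exam}
  The failure of the Frenkel--Zhu theorem is typical among Rees
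  families.  Let $G$ be adjoint and semisimple of rank $\ell$.  The
  connections in Theorem~\ref{opers} form a variety of dimension
  $(r+1)\dim G$.  By \eqref{operslope}, the elements of
  $f+\fg^e[z^{-1}]$ of slope at most $r$ depend on
  $\sum(rd_i+1)=r(|\Phi|/2+\ell)+\ell$ parameters.  By
  Lemma~\ref{lattice}, the $G(\C[z^{-1}])$-orbit of each of them meets
  this variety in at most countably many $G$-orbits.  The connections
  whose Rees family has an oper structure therefore lie in a countable
  union of subvarieties of codimension at least $r|\Phi|/2-\ell$.
  This number is positive unless $r=1$ and all simple factors of $G$
  have type $A_1$.
\end{exam}

\end{document}
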